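\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A halving recursion gives proper actions of hyperbolic groups on $l^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An action $\alpha$ of a discrete group $\Gamma$ by affine isometries of a
Banach space $X$ is called proper when, for each $\xi\in X$ and each $R>0$,
only finitely many $g\in\Gamma$ satisfy $\|\alpha(g)\xi\|\leq R$.

Free groups act in this way on Hilbert space, whereas infinite hyperbolic
groups with Property (T) cannot. Yu discovered that the obstruction
disappears once the exponent $2$ is allowed to grow [12]. This note gives a
short proof of his theorem, starting from the definition of hyperbolicity
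and quoting no other result.

\begin{theo}[Yu]
Every hyperbolic group $\Gamma$ acts properly by affine isometries on an
$l^p$-space, for some $p$ with $2\leq p<\infty$.
\end{theo}

The proof works for all $p$ above an explicit bound, and the linear part of
the action is a finite sum of copies of the regular representation. We do
not recover Bourdon's refinement that any $p$ above the conformal dimension
of the boundary will do [2].

Several proofs of Theorem 1.1 are known. Yu's uses Mineyev's averaged
chains [8], and Alvarez and Lafforgue gave a self-contained proof along
similar lines [1]. Nica, after treating $L^p$-spaces on the boundary [9],
found a short deduction from the existence of a strongly hyperbolic metric
on $\Gamma$ [10]. That existence rests on Mineyev's work or on random
walks [11]. Closest to this note are the proof of Bourdon [2] (see also
[3]), which extends Lipschitz functions from the boundary to the group, and
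the proof of Chatterji, Dahmani, Haettel and L\'ecureux [4], which uses a
conformally rescaled path metric for each base point. Both depend on a
metrization lemma of Frink's type [5] [6, Chapter 7], that is, on a lower
bound for the weighted length of every chain or path joining two points.

Our proof needs no boundary, no auxiliary metric and no estimate on chains.
We start from the Gromov product with a fixed element, and repeatedly replace
the value of this function at a point by the mean of that value and the least
value nearby. In comparing two nearby points one term cancels, so the
oscillation is halved at each step. The limit function gives the action.

The passage from finitely many functions to an action by right translations
is Bourdon's [2], and properness is checked by counting along a geodesic as
in [12]. Gromov products also define Nica's version of the Haagerup cocycle
[10]. What we contribute is the recursion that replaces the technical part
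of these proofs. It is a relative of the dyadic construction in Urysohn's
lemma and its version for uniform spaces, and cancellation between
overlapping averages is also the source of the decay in [8].

\section{Gromov products and hyperbolic groups.}

This section fixes notation and records the one consequence of hyperbolicity
that we use.

\subsection{Gromov products.}

Suppose that $\Gamma$ is generated by a finite set $S$, and denote its
identity by $e$. Write $|x|$ for the length of a shortest word in
$S\cup S^{-1}$ representing $x$, and $d$ for the path metric of the Cayley
graph, so that $d(x,y)=|x^{-1}y|$ for $x,y\in\Gamma$. All Gromov products
are based at $e$:
$$(x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
For all $x,y,g\in\Gamma$, the triangle inequality gives
\begin{equation}\label{triv}
0\leq (x|y)\leq \min\{|x|,|y|\},\qquad (x|xg)\geq |x|-|g|.
\end{equation}

\subsection{Hyperbolic groups.}

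As in [12], hyperbolicity of $\Gamma$ means that the geodesic triangles of
its Cayley graph are $\delta$-fine for some $\delta$. With one vertex
translated to $e$, the condition reads as follows: on any two geodesics from
$e$ to $x$ and from $e$ to $y$, the points at distance $t$ from $e$ are
within $\delta$ of each other whenever $0\leq t\leq (x|y)$. Enlarging
$\delta$, we take it to be a positive integer.

This implies Gromov's inequality [7]: for all $x,y,z\in\Gamma$,
\begin{equation}\label{hyp}
(x|z)\geq \min\{(x|y),(y|z)\}-\delta .
\end{equation}
Indeed, let $t$ be the minimum, and let $x',y',z'$ be the points at distance
$t$ from $e$ on geodesics from $e$ to $x,y,z$. Both $x'$ and $z'$ are within
$\delta$ of $y'$. Hence $d(x,z)\leq (|x|-t)+2\delta+(|z|-t)$, which is
\eqref{hyp}.

\section{A construction by halving.}

We show here that a bounded correction makes the function $x\mapsto (a|x)$
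vary exponentially little at infinity. Let $\Gamma$ and $\delta$ be as in
Section 2.2, and let $B$ be the finite set $\{a\in\Gamma: |a|\leq 2\delta\}$.

\begin{prop}
For each $a\in B$ there is a function $h_a:\Gamma\to\mathbb{R}$ such that,
for all $x,y\in\Gamma$,
\begin{itemize}
\item[(1)] $(a|x)/\delta-1\leq h_a(x)\leq (a|x)/\delta$;
\item[(2)] $|h_a(x)-h_a(y)|\leq 16\cdot 2^{-(x|y)/\delta}$.
\end{itemize}
\end{prop}

\begin{proof}
For $n\geq 0$, write $x\sim_n y$ if $x=y$ or $(x|y)\geq (n+2)\delta$. These
relations are symmetric and become more restrictive as $n$ grows. By
\eqref{hyp}, for $n\geq 1$,
\begin{equation}\label{two}
x\sim_n y \ \text{ and }\ y\sim_n z\quad\Longrightarrow\quad x\sim_{n-1}z .
\end{equation}
Define functions $f_n:\Gamma\to[0,2]$ by
$$f_0(x)=\frac{(a|x)}{\delta},\qquad
f_n(x)=\frac12\Big(f_{n-1}(x)+\inf_{z\sim_n x}f_{n-1}(z)\Big).$$
We prove by induction on $n$ that
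\begin{equation}\label{osc}
x\sim_n y\quad\Longrightarrow\quad f_n(y)\geq f_n(x)-2^{-n}.
\end{equation}
For $n=0$ we may assume $x\neq y$. Then $(x|y)\geq 2\delta\geq (a|x)$, so
\eqref{hyp} gives $(a|y)\geq (a|x)-\delta$, as required.

Now let $n\geq 1$ and $x\sim_n y$. Every $z\sim_n y$ satisfies
$x\sim_{n-1}z$ by \eqref{two}, so $f_{n-1}(z)\geq f_{n-1}(x)-2^{1-n}$ by the
induction hypothesis. Therefore
$$2f_n(y)\ \geq\ f_{n-1}(y)+f_{n-1}(x)-2^{1-n}\ \geq\ 2f_n(x)-2^{1-n},$$
where the second inequality comes from taking $z=y$ in the definition of
$f_n(x)$. This proves \eqref{osc}.

Since $x\sim_n x$, and since $z\sim_n x$ implies $z\sim_{n-1}x$, the infimum
in the definition of $f_n(x)$ lies between $f_{n-1}(x)-2^{1-n}$ and
$f_{n-1}(x)$, by \eqref{osc}. Thus $0\leq f_{n-1}-f_n\leq 2^{-n}$, and the
$f_n$ decrease to a function $h_a$ with
\begin{equation}\label{lim}
f_n-2^{-n}\leq h_a\leq f_n\qquad (n\geq 0).
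\end{equation}
The case $n=0$ is (1).

If $(x|y)<2\delta$, then (2) holds because $0\leq h_a\leq 2$. Otherwise put
$n=\lfloor (x|y)/\delta\rfloor-2\geq 0$. Then $x\sim_n y$, so \eqref{osc}
and \eqref{lim} give
\[
|h_a(x)-h_a(y)|\leq 2\cdot 2^{-n}\leq 16\cdot 2^{-(x|y)/\delta}.\qedhere
\]
\end{proof}

The recursion is easy to picture on the real line, with $x\sim_n y$ meaning
$|x-y|\leq 2^{-n}$. The staircase $f_0(x)=\lceil x\rceil$ becomes
$f_n(x)=2^{-n}\lceil 2^n x\rceil$: each stair is cut into two of half the
height, and the limit is the function $x$.

\section{Proof of the theorem.}

Part (2) of Proposition 3.1 will show that the action is well defined, and
part (1) that it is proper.

\begin{proof}[Proof of Theorem 1.1]
Put $\upsilon=\#(S\cup S^{-1})$, so that at most $\upsilon^n$ elements of
$\Gamma$ have length $n$. Fix any $p\geq 2$ with $2^{p/\delta}>\upsilon$,
and set $X=l^p(\Gamma\times B)$. The formula
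$$(\pi(g)\xi)(x,a)=\xi(xg,a)$$
defines a linear action of $\Gamma$ on the space of all functions on
$\Gamma\times B$, and it restricts to an isometric action on $X$. Consider
the function $\eta(x,a)=h_a(x)$, which need not belong to $X$.

For every $g\in\Gamma$, Proposition 3.1 (2) and \eqref{triv} give
$$|h_a(xg)-h_a(x)|\leq 16\cdot 2^{(|g|-|x|)/\delta},$$
and so
$$\|\pi(g)\eta-\eta\|_p^p\ \leq\ \#B\cdot 16^p\, 2^{p|g|/\delta}
\sum_{n=0}^{\infty}\upsilon^n\, 2^{-pn/\delta}\ <\ \infty .$$
Hence
$$\alpha(g)\xi=\pi(g)(\xi+\eta)-\eta$$
is an affine isometry of $X$. Being the conjugate of $\pi$ by a translation,
$\alpha$ is an action.

To see that $\alpha$ is proper, write $g=s_1\cdots s_m$ with
$s_j\in S\cup S^{-1}$ and $m=|g|$. For each integer $i$ with
$0\leq i\leq m-2\delta$, put
$$x_i=(s_1\cdots s_i)^{-1},\qquad a_i=s_{i+1}\cdots s_{i+2\delta}\in B,$$
so that $x_ig=s_{i+1}\cdots s_m$. Subwords of a shortest word are shortest
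words. Therefore $|x_i|=i$, $|a_i|=2\delta$, and
$$d(x_i,a_i)=|x_i|+|a_i|,\qquad d(a_i,x_ig)=|x_ig|-|a_i|.$$
In other words, $(a_i|x_i)=0$ and $(a_i|x_ig)=2\delta$. By Proposition
3.1 (1),
$$h_{a_i}(x_i)\leq 0,\qquad h_{a_i}(x_ig)\geq 1 .$$
Thus $\pi(g)\eta-\eta$ is at least $1$ at each of the distinct points
$(x_i,a_i)$, and
$$\|\pi(g)\eta-\eta\|_p^p\ \geq\ |g|-2\delta\qquad\text{for all }g\in\Gamma.$$
Since $\|\alpha(g)\xi\|_p\geq\|\pi(g)\eta-\eta\|_p-\|\xi\|_p$ for every
$\xi\in X$, and balls in $\Gamma$ are finite, $\alpha$ is proper.
\end{proof}

We note finally that the linear part can also be taken to be the one used in
[12], namely the diagonal left action on $l^p(\Gamma\times\Gamma)$. The
injection $(x,a)\mapsto (x^{-1},x^{-1}a)$, followed by extension by zero,
embeds $X$ isometrically and equivariantly in that space, and so carries
$g\mapsto\pi(g)\eta-\eta$ to a proper cocycle there.

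\end{document}
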